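# The Finite-Size Scaling of Hinge States in Disordered Higher-order Weyl Semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the hinge states of a higher-order Weyl semimetal (HOWSM) respond to weak Anderson disorder. For a slab of lateral size $N$ and fixed, sufficiently large thickness, we prove that the largest weight of a low-energy eigenstate on the hinge modes is of exact order $1/(1+W^2N)$, where $W\ge 1/N$ is the disorder strength. Two regimes follow: (i) for $W^2N\ll1$, every hinge mode survives as an eigenstate; (ii) for $W^2N\gg1$, all of them dissolve into the Fermi arcs. The critical disorder strength of the hinge states therefore vanishes as $N^{-1/2}$. Their moderate stability, previously inferred from small samples, does not persist in wide ones.

## I. INTRODUCTION

Higher-order Weyl semimetals carry two kinds of boundary states at the same energy: chiral Fermi arcs on the faces and flat bands on the hinges [1,2]. Hinge states embedded in a continuum have been observed in acoustic crystals [3]. In a clean crystal the two kinds occupy different ranges of $k_z$ and cannot mix. Disorder removes this protection.

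Several works have examined the consequences. In 2020, Szabó and Roy [4] found that the hinge modes of a Dirac semimetal fade gradually with disorder. In 2021, Zhang *et al.* [5] computed the phase diagram of a disordered HOWSM. Using a neural network on $20\times20\times4$ samples, they found hinge states up to a critical strength between $1.8t$ and $2.9t$. Simon *et al.* [6] argued that weak disorder broadens hinge arcs without removing them, and a recent review [7] identifies mixing among the zero modes as its main effect.

It is also known that generic perturbations destroy embedded bound states [8,9], that random rank-one potentials can exclude them [10], and that disordered Hall edges have absolutely continuous spectrum [11]. None of these results gives the size dependence of the hinge threshold. The rank-one theory also does not apply here, since one random number acts on four orbitals.

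In this paper, we obtain this size dependence rigorously for the model of Ref. [5]. The underlying picture is the familiar one of a level coupled to a ladder of levels [12]. The Fermi-arc levels have spacing $1/N$ and couple to a hinge mode with strength $W/\sqrt N$, so the two scales meet at $W^2N\sim1$. Turning this into a theorem requires control of the arc states in a fully disordered sample. It also requires a proof that no hinge mode decouples from them.

Section II sets up the model and the tools. Section III constructs the boundary states of the clean system. Section IV states and proves the scaling law, and Sec. V discusses its consequences and limits.

## II. MODEL AND METHODS

With all hopping amplitudes and the Zeeman strength $B$ set to one, the Hamiltonian of Refs. [1,5] is

$$H_0=(\mu+\cos k_x+\cos k_y)\tau_z+B\sigma_z+\sin k_x\,\tau_x\sigma_x+\sin k_y\,\tau_x\sigma_y+(\cos k_x-\cos k_y)\tau_y,\tag{1}$$

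where $\mu=m+\cos k_z$. We fix $0<m<2$, the HOWSM range. The disordered Hamiltonian is $H=H_0+W\omega$, with $\omega_r$ independent and uniform on $[-\tfrac12,\tfrac12]$ at every site.

The sample is $0\le x,y<N$ with open faces, and it is periodic in $z$ with period $N_z$. A momentum $k_z$ is a *hinge slice* if $|\mu|<1$ and a *Chern slice* if $1<\mu<3$. We assume that both kinds occur and that no allowed $k_z$ has $\mu=1$. Constants may depend on $m$ and $N_z$. Distances are measured in the maximum norm on $(x,y)$. We write $\rho(r)$ for the distance to the nearest hinge and $d(r)$ for the distance to the surface.

The matrices $\gamma_{1,3}=(\tau_z\pm\tau_y)/\sqrt2$, $\gamma_2=\tau_x\sigma_x$ and $\gamma_4=\tau_x\sigma_y$ anticommute, and $\sigma_z=-i\gamma_2\gamma_4$. With $a_j=\sqrt2(\mu/2+\cos k_j)$,

$$H_0=a_x\gamma_1+\sin k_x\,\gamma_2+a_y\gamma_3+\sin k_y\,\gamma_4+B\sigma_z .\tag{2}$$

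Hence $E^2=(\sqrt{a_x^2+a_y^2}\pm B)^2+\sin^2k_x+\sin^2k_y$, and every allowed slice has a bulk gap. A fourfold rotation, with $\gamma_1\leftrightarrow\gamma_3$ and $\gamma_2\to\gamma_4\to-\gamma_2$, relates the four faces.

We use three standard tools.

* **Toeplitz operators [13].** Let $S$ be the forward shift on the half-line, and let $\mathcal T(p)$ be the Toeplitz operator of a nonvanishing trigonometric polynomial $p$, with $e^{ik}\mapsto S^\dagger$. Its index is the winding number of $p$. For winding one, its adjoint is injective and its kernel vector has a nonzero first entry. If $\operatorname{Re}p>0$, it is invertible and $|\mathcal T(p)^{-1}_{00}|=\exp(-\int\ln|p|\,dk/2\pi)$.
* **Quarter-plane criterion [14].** A translation-invariant finite-range operator restricted to a quadrant is Fredholm if both half-plane restrictions are invertible.
* **Combes–Thomas bound [15].** Inside a spectral gap the Green's function decays exponentially, at a rate controlled by the gap.

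## III. THE BOUNDARY STATES OF CLEAN HOWSMs

**Lemma 1.** *On the half-plane $y\ge0$, a hinge slice is gapped. A Chern slice has exactly one zero mode $\xi(y;\mu)$. It lies at $k_x=\pi$, satisfies $\gamma_2\xi=\xi$, and belongs to a branch $E=\sin k_x$.*

*Proof.* Write $H_0=H'+\gamma_2\sin k_x$. Since $H'$ anticommutes with $\gamma_2$, we have $H_0^2=H'^2+\sin^2k_x$, so only $k_x=0,\pi$ matter. In a suitable basis, the block of $H'$ from $\gamma_2=1$ to $\gamma_2=-1$ is

$$q=\begin{pmatrix}K-B&ib\\ ib&K^\dagger+B\end{pmatrix},\qquad K=\frac{\mu}{\sqrt2}+\alpha S^\dagger+\beta S,\tag{3}$$

where $b=a_x$ and $\alpha,\beta=(\sqrt2\pm1)/2$. For $b\ne0$, eliminating the second component reduces $q$ to

$$(K^\dagger+B)(K-B)+b^2=\mathcal T(p)-\alpha^2P_0,$$

and $q^\dagger$ to $\mathcal T(\bar p)-\beta^2P_0$. Here $P_0$ projects on $y=0$ and $p$ is the determinant of the symbol of $q$. At $B=1$ and $k_x=\pi$,

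$$p=X+2i\sin k,\qquad X=(\mu+\cos k)^2+2-2\mu .\tag{4}$$

At $k_x=0$ one replaces $(\mu,\cos k)$ by $(-\mu,-\cos k)$.

Let $\mu<1$ in Eq. (4). Then $X>0$. Moreover, $X\ge1+2\cos k$ for $\cos k\ge0$, and $X\ge(1+\cos k)^2$ for $\cos k\le0$. In both cases $|p|^2\ge\frac92(1+\cos k)$. The geometric mean of $|p|$ is thus at least $3/2>\alpha^2$, so $\mathcal T(p)-\alpha^2P_0$ is invertible. This settles $k_x=\pi$ for hinge slices and $k_x=0$ for all slices.

For $1<\mu<3$, $X$ is positive at $k=0$ and negative at $k=\pi$. So $p$ winds once and $q$ has index one. Suppose that $\mathcal T(\bar p)v=\beta^2P_0v$. Pairing with the kernel vector of $\mathcal T(p)$ gives $v(0)=0$, and then $v=0$. Thus $q^\dagger$ is injective and $\ker q$ is one-dimensional. At $\mu=2$, where $b=0$, the two diagonal entries of $q$ have windings one and zero and give the same result. ∎

We label the Chern slices by $j$ and normalize $\xi_j(y)=\xi(y;m+\cos k_j)$. Let $\mathcal Z$ be the space of square-summable zero modes on the quadrant $x,y\ge0$.

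**Lemma 2.** *For sufficiently small $\kappa>0$ the following hold.*

*(i) On the half-space, a solution of $H_0u=0$ with $|u|\le Ce^{\kappa|r|}$ equals $\sum_jA_j(-1)^x\xi_j(y)e^{ik_jz}$. On the quadrant it has this form along each face, up to $O(e^{-4\kappa|r|})$. The current along a face is a nonzero constant times $\sum_j|A_j|^2$, and this sum is the same on both faces.*

*(ii) $\mathcal Z$ is finite-dimensional, its elements are $O(e^{-4\kappa|r|})$, and each hinge slice contributes at least one.*

*(iii) For each $j$ the quadrant has a solution $\chi_j\perp\mathcal Z$ with $|\chi_j|\le Ce^{-\kappa d(r)}$ that is asymptotic to $(-1)^x\xi_j(y)e^{ik_jz}$ on the face $y=0$.*

*Proof.* (i) By the bulk gap, $u$ decays exponentially away from the surface. By Lemma 1, the half-space inverse $H_0(k_x)^{-1}$ continues to a complex strip. Its only singularity there is a simple pole at $\pi$, whose residue is built from the $\xi_j$. Cut $u$ off at $x=0$, invert in Fourier space, and move the contour across the pole. This gives the stated form. On the quadrant, we first cut along the diagonal, where $u$ is exponentially small. All modes $\xi_j$ have velocity $-1$, which gives the current. Current conservation relates the two faces.

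(iii) Conjugation by $e^{\kappa(x-y)}$ moves the momentum along each face off the pole. The transverse part of this weight is harmless, because the inverse decays transversally at a rate independent of $\kappa$. Hence $H_0$ is Fredholm in the weighted space.

Let $\theta_j$ be the half-space wave restricted to the quadrant. We solve $H_0v=-H_0\theta_j$ with $e^{\kappa(x-y)}v\in\ell^2$. An obstruction is a solution $g$ that decays along the other face. By (i), $g$ then decays along both faces, so $\langle g,H_0\theta_j\rangle=0$ and $v$ exists. Take $\chi_j=\theta_j+v$ and subtract its projection on $\mathcal Z$.

(ii) Decay follows from (i), and finite dimension from the Fredholm property just proved. For existence we use a mirror index, as in Ref. [16]. The involution $x\leftrightarrow y$, $\gamma_1\leftrightarrow-\gamma_3$, $\gamma_2\leftrightarrow-\gamma_4$ anticommutes with $H_0$. The signed count of its even and odd zero modes is therefore constant while the edges remain gapped.

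Deform $\mu$ to $0$ using Lemma 1, and then deform $B$ to $0$. The edges stay gapped in the second step, since $(K^\dagger+B)(K-B)+b^2$ has real part at least $2-B^2$. At $\mu=B=0$, Eq. (2) is a sum of two anticommuting chains. Their kernels fix the spatial profile and the eigenvalues of $i\gamma_1\gamma_2$ and $i\gamma_3\gamma_4$. Exactly one zero mode remains, so the index is $\pm1$. ∎

## IV. THE FATE OF THE HINGE STATES UNDER DISORDER

Let $\Pi$ project on the zero modes of the four quadrants, restricted to the sample, and let $n_h$ be its rank. The *hinge weight* of a normalized state is $w(\psi)=\|\Pi\psi\|^2$. For a small constant $\varepsilon_0$ fixed below, let $w_{\max}$ be the largest hinge weight of an eigenstate of $H$ with $|E|\le\varepsilon_0$. Our main result is the following.

**Theorem.** *Let $W\ge1/N$.*

*(a) For every $\epsilon>0$ there are $c,W_0>0$ such that, for $W\le W_0$, with probability at least $1-\epsilon$,*
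$$w_{\max}\ge\frac{c}{1+W^2N}.$$

*(b) There is $N_0(m)$ such that the following holds for $N_z\ge N_0(m)$. For every $\epsilon>0$ there are $C,W_0>0$ such that, for $W\le W_0$, with probability at least $1-\epsilon$,*
$$w_{\max}\le\frac{C}{1+W^2N}.$$

*(c) If $W^2N\to0$, then with probability tending to one, exactly $n_h$ eigenstates have $w=1-o(1)$, and all the others together have weight $o(1)$.*

Since $\|H_0\Pi\|\le Ce^{-\kappa N}$, the eigenstates with $|E|>\varepsilon_0$ have total hinge weight at most $\|H\Pi\|_{\rm HS}^2/\varepsilon_0^2\le CW^2$.

Subsection A bounds the non-hinge part of an eigenstate. Subsection B shows that every hinge mode couples to the Fermi arcs. Subsection C deduces (b), and subsection D proves (a) and (c).

### A. A uniform bound on the Fermi-arc amplitude

**Lemma 3.** *There are $\varepsilon_0,C>0$ such that the following holds for $W,|E|\le\varepsilon_0$, large $N$ and every realization. If $\Pi u=0$ and $(H-E)u=f$ with $|f(r)|\le Fe^{-4\kappa\rho(r)}$, then*
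$$|u(r)|\le Cg(r),\qquad g(r)=N^{-1/2}\|u\|+Fe^{-\kappa\rho(r)}.$$

*Proof.* Otherwise there is a sequence with $W,E\to0$, $N\to\infty$ and $A=\max|u|/g\to\infty$. Let $r_*$ attain the maximum. Since $g(r)\le e^{\kappa|r-r'|}g(r')$, the Combes–Thomas bound gives, for small $\kappa$,

$$|u(r)|\le CAg(r)e^{-8\kappa d(r)}+Cg(r)e^{-3\kappa\rho(r)}.\tag{5}$$

Thus $r_*$ stays near the surface. We may assume that it is near the face $y=0$, with $x_*\le N/2$; the other positions are treated identically.

Let $J(x)$ be the current from $x$ to $x+1$ through the cut $0\le y\le x/2$, and write $g(x)=g(x,0,z)$. The currents through two cuts differ by the source term and by the flux through the line $y=x/2$. Equation (5) therefore gives, for $x,x'\le N/2$,

$$|J(x)-J(x')|\le CA^2g(x_0)^2e^{-5\kappa x_0/2},\qquad x_0=\min(x,x').$$

Some $x'\in[N/4,N/2]$ has $|J(x')|\le C\|u\|^2/N$. For this choice $x_0\ge x/2$, so $g(x_0)\le e^{\kappa x_0}g(x)$, and

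$$|J(x)|\le Cg(x)^2\left(1+A^2e^{-\kappa x/4}\right).\tag{6}$$

Along a subsequence, $u/|u(r_*)|$, viewed from $r_*$, converges pointwise to a nonzero solution of $H_0v=0$ with growth at most $e^{\kappa|r|}$. There are two cases.

If $x_*\to\infty$, then $v$ lives on a half-space and has zero current by Eq. (6). Lemma 2(i) gives $v=0$.

If $x_*$ is bounded, then $v$ lives on a quadrant and its current vanishes as $x\to\infty$. Hence $v\in\mathcal Z$. The condition $\Pi u=0$ passes to the limit by dominated convergence, and again $v=0$. Both cases are contradictions. ∎

Now let $\psi$ be a normalized eigenstate with $|E|\le\varepsilon_0$. Put $\varphi=\Pi\psi$, $u=\psi-\varphi$, $h=\Pi\omega\Pi$ and $\eta=W/\sqrt N$. Lemma 3 with $f=-(H-E)\varphi$ gives

$$|u(r)|\le C\left[N^{-1/2}+(W+|E|)\|\varphi\|e^{-\kappa\rho(r)}\right].\tag{7}$$

Projecting the eigenvalue equation with $\Pi$ then gives

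$$\|(Wh-E)\varphi\|\le C\eta+CW(W+|E|)\|\varphi\|.\tag{8}$$

### B. Every hinge mode couples to the Fermi arcs

Consider one quadrant. Let $\Phi(r):\mathcal Z\to\mathbb C^4$ be evaluation at the site $r$, and let $\chi(r)$ be the matrix with columns $\chi_j(r)$. Define

$$h=\sum_r\omega_r\Phi(r)^\dagger\Phi(r),\qquad \Gamma=\sum_r\omega_r\chi(r)^\dagger\Phi(r).$$

The matrix $h$ gives the first-order hinge levels, and $\Gamma$ gives their golden-rule amplitudes. The $h$ of subsection A is the direct sum of four such matrices, up to $O(e^{-\kappa N})$.

**Proposition.** *For $N_z\ge N_0(m)$, almost surely $\Gamma$ annihilates no eigenvector of $h$. Equivalently,*
$$\delta:=\min_{e\in\mathbb R,\ \|\varphi\|=1}\big(\|(h-e)\varphi\|+\|\Gamma\varphi\|\big)>0 .$$

*Proof.* **Step 1: decoupling gives a constraint at each site.** The pairs $(h,\Gamma)$ span a finite-dimensional real space $\mathcal L$. Finitely many $\omega_r$ already span it, so the law of $(h,\Gamma)$ is absolutely continuous on $\mathcal L$. The condition $\delta=0$ says that $\Gamma,\Gamma h,\Gamma h^2,\dots$ have a common kernel (the Kalman criterion). This is algebraic, so it holds on a null set or on all of $\mathcal L$. Suppose the latter.

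On some open set the multiplicities of $h$, and the ranks of $\Gamma$ on its eigenspaces, are constant. There we have an analytic eigenvalue $e$, its projector $P$, and an analytic vector $\varphi=P\varphi\ne0$ with $\Gamma\varphi=0$. Fix a point of this set, and let a prime denote $\partial/\partial\omega_r$.

Differentiating $hP=eP$ gives $P\Phi(r)^\dagger\Phi(r)P=e'P$. At a site where $\Phi(r)P\neq0$, the map $\Phi(r)$ is thus injective on the eigenspace. Hence $\operatorname{rank}P\le4$, and $\mathcal R=\operatorname{Ran}(\Gamma P)$ has dimension at most three.

Let $\psi(r)=\Phi(r)\varphi$, and let $R$ be the reduced resolvent of $h$ at $e$. Then $(1-P)\varphi'=-R\Phi(r)^\dagger\psi(r)$. Differentiating $\Gamma\varphi=0$ gives

$$\left[\chi(r)^\dagger-\Gamma R\,\Phi(r)^\dagger\right]\psi(r)\in\mathcal R\quad\text{for every }r .\tag{9}$$

For fixed $(y,z)$ and large $x$, the bracket is $(-1)^x\Xi(y,z)+O(e^{-\kappa x})$, where $(\Xi v)_j=e^{-ik_jz}\xi_j(y)^\dagger v$. Let the subscripts $\pm$ denote the components with $\gamma_2=\pm1$. Call $(y,z)$ *bad* if $\Xi(y,z)v\in\mathcal R$ for some $v=v_+\neq0$, and *good* otherwise. At a good point, Eq. (9) implies

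$$|\psi_+(x,y,z)|\le Ce^{-\kappa x}|\psi(x,y,z)| .\tag{10}$$

**Step 2: any window $0\le y\le100$, $|z-z_0|\le100$ contains at most nine bad points.** We take $N_z>201$ and measure $z$ from $z_0$.

The recursion $q\xi=0$ gives $\xi(y;\mu)=Q_y(\mu)\xi(0;\mu)$, where $Q_y$ is a matrix polynomial of degree $y$. Its leading coefficient is invertible. Indeed, $\xi(y+1)$ enters Eq. (3) through $\operatorname{diag}(\alpha,\beta)$, and $\mu$ enters through $2^{-1/2}\left(\begin{smallmatrix}1&i\\ i&1\end{smallmatrix}\right)$.

Take four bad points with distinct values of $y+z$. Their vectors $\Xi v$ lie in $\mathcal R$, so they are linearly dependent. Thus, for all Chern momenta $k$,

$$\xi(0;\mu)^\dagger\sum_{i=1}^4c_ie^{-ikz_i}Q_{y_i}(m+\cos k)^\dagger v_i=0 .$$

The sum is a nonzero Laurent polynomial in $e^{ik}$, because its lowest power occurs only once. Both $k$ and $-k$ are Chern momenta, so we may separate its even and odd parts. We obtain a nonzero vector polynomial $F(\mu)$ of degree at most 200 such that

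$$\xi(0;\mu)^\dagger F(\mu)=0\tag{11}$$

on every Chern slice with $\sin k\ne0$.

We next compute $\xi(0;\mu)$. Put $e^{ik}=1/\zeta$ in the symbol of $q$. The generating function $\hat\xi(\zeta)=\sum_y\xi(y)\zeta^y$ obeys $q(\zeta)\hat\xi(\zeta)=\zeta^{-1}\operatorname{diag}(\alpha,\beta)\xi(0)$. By Eq. (4),

$$p=\left(\mu-1+\tfrac12(\zeta+\zeta^{-1})\right)^2+1+2/\zeta .$$

By the winding count, $p$ has exactly one zero in the unit disc, and this zero is therefore real. For $\mu\neq2$, the range of $q(\zeta)$ at this zero is spanned by its second column. Hence

$$\xi(0;\mu)\propto\left(ib/\alpha,\ \ (\mu/\sqrt2+\alpha\zeta+\beta/\zeta+1)/\beta\right).$$

After multiplication by $\zeta$, Eq. (11) becomes a nonzero polynomial equation in $(\mu,\zeta)$. Its total degree is at most 202, and its degree in $\zeta$ is at most two.

The quartic $\zeta^2p$ is irreducible, since $-(1+2/\zeta)$ is not the square of a rational function. It has degree four in $\zeta$, so the two curves share no component. By Bézout's theorem, Eq. (11) holds for at most 808 values of $\mu\ne2$.

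Choose $N_0(m)$ so that the Chern slices supply more than $10^3$ distinct values of $\mu$. Then four such bad points cannot exist, and the bad points lie on at most three lines $y+z=\text{const}$. The same argument with the highest power places them on at most three lines $y-z=\text{const}$. This proves the claim.

**Step 3: $\psi$ would decay faster than any exponential along the face.** Define
$$\lambda(y,z)=\liminf_{x\to\infty}\left(-x^{-1}\ln|\psi(x,y,z)|\right)>0 .$$

In Eq. (2), only $\gamma_2\sin k_x$ commutes with $\gamma_2$; all other terms anticommute with it. The equation $H_0\psi=0$ therefore bounds $\psi_-(x+1,y,z)-\psi_-(x-1,y,z)$ by $\psi_+$ at that site and its neighbors. Suppose that $(y,z)$ and its four neighbors are good. Using Eq. (10) and summing from $x=\infty$, we find that $\lambda(y,z)$ is at least $\kappa$ plus the minimum of $\lambda$ over these five points.

The hopping matrix $T_y=(\sqrt2\gamma_3-i\gamma_4)/2$ is invertible, so the equation can be solved upward or downward in $y$. Solving upward shows that the minimum $\lambda_*$ of $\lambda$ is attained at some $(0,z_0)$. Solving downward shows that if $(y,z)$ attains it, so does one of $(y+1,z)$, $(y+1,z\pm1)$ and $(y+2,z)$.

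We thus find 46 minimizing points inside the window of Step 2. At most 45 points are bad or adjacent to a bad point. Hence $\lambda_*\ge\lambda_*+\kappa$, which forces $\lambda_*=\infty$.

**Step 4: such decay is impossible.** Let $f(x)=\psi(x,0,\cdot)$. It is not identically zero, because this row determines $\psi$. Solving upward gives

$$\psi(x+y,y,\cdot)=M^yf(x)+\big[\text{terms linear in }f(x+1),\dots,f(x+2y)\big],$$

$$M=-T_y^{-1}T_x^\dagger=-(\sqrt2\gamma_3-i\gamma_4)(\sqrt2\gamma_1+i\gamma_2),\qquad M^2=-1 .$$

If $f$ has a last nonzero value, then $\psi$ fails to decay along the corresponding diagonal. This contradicts $\psi\in\mathcal Z$.

Otherwise, let $x_n$ maximize $n^x|f(x)|$. Then $x_n\to\infty$ and $f(x_n+l)=o(|f(x_n)|)$ for each $l\ge1$. Along a subsequence, $f(x_n)/|f(x_n)|\to v$. Choose $z$ with $v(z)\neq0$. By Step 2, there are two consecutive good points $(y,z)$ and $(y+1,z)$.

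For $s=M^yv(z)\ne0$, Eq. (10) gives $s_+=(Ms)_+=0$. But $\gamma_2s=-s$ implies $(Ms)_+=i(\sqrt2\gamma_3-i\gamma_4)s\neq0$. This contradiction completes the proof. ∎

### C. The dissolution of the hinge states

We prove (b). We may assume that $W^2N\ge1$, since otherwise there is nothing to show. If $W\le|E|\le\varepsilon_0$, then Eq. (8) and $\|h\|\le\frac12$ give $\|\varphi\|\le CN^{-1/2}$ for small $W$. This is stronger than required.

Let $|E|\le W$. At one hinge, let $\chi_j^L$ be $\chi_j$ cut off at distance $L=\lceil2\kappa^{-1}\ln(1/W)\rceil$. The eigenvalue equation gives

$$0=\langle H_0\chi_j^L,\psi\rangle+\langle\chi_j^L,(W\omega-E)\varphi\rangle+\langle\chi_j^L,(W\omega-E)u\rangle .$$

We estimate the three terms in turn.

* The first is supported at distance $L$ from the hinge. By Eq. (7), it is $O(N^{-1/2}+W^2\|\varphi\|)$.
* Since $\chi_j\perp\mathcal Z$, the second is $W(\Gamma\varphi)_j+O(W^2\|\varphi\|)$.
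* By Eq. (7), the third is $O(WLN^{-1/2}+W^2\|\varphi\|)$, and $WL$ is bounded.

Combining these bounds at the four hinges with Eq. (8), we obtain

$$\delta\,\|\varphi\|\le C\left(\frac1{W\sqrt N}+W\|\varphi\|\right),\tag{12}$$

where $\delta$ is now the minimum over the four quadrants. The law of $\delta$ at each hinge is independent of $W$ and $N$. By the Proposition, $\delta$ exceeds some $\delta_\epsilon>0$ with probability $1-\epsilon$. For $W\le\delta_\epsilon/2C$, Eq. (12) gives $w\le4C^2/(\delta_\epsilon^2W^2N)$. ∎

### D. The survival of the hinge states

We first count the Fermi-arc levels.

**Lemma 4.** *Let $t\geq1/N$ be small. A subspace on which $\|H_0\psi\|\le t\|\psi\|$ has dimension at most $C(tN+\ln^2N)$.*

*Proof.* Require $\psi$ to vanish on $\rho\le C\ln N$, which costs $O(\ln^2N)$ dimensions. On the remaining parts of the two diagonals of the square, the bulk gap bounds the norm of $\psi$ by $Ct\|\psi\|$. Cutting along the diagonals therefore gives four pieces with $\sum_i\|H_0\psi_i\|^2\le Ct^2\sum_i\|\psi_i\|^2$.

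Each piece can be placed on a half-infinite cylinder of circumference $N$. By Lemma 1, this cylinder has $O(tN)$ levels with $|E|\le Ct$. The min–max principle gives the claim. ∎

Let $H^\perp$ be the compression of $H$ to $\ker\Pi$, with eigenpairs $(E_l,u_l)$. For $|E_l|\le\varepsilon_0$, apply Lemma 3 with $f=\Pi Hu_l$. After decreasing $\varepsilon_0$ if necessary, we obtain

$$\max_r|u_l(r)|\le CN^{-1/2},\qquad\|\Pi Hu_l\|\le C\eta .\tag{13}$$

Let $e_j$ be the eigenvalues of $h$. Let $\mathcal N(s)$ count the pairs $(l,j)$ with $|E_l|\le\varepsilon_0$ and $|E_l-We_j|\le s$. We claim that

$$\mathbb E\,\mathcal N(s)\le C\nu s\quad\text{for }s\ge\eta,\qquad \nu=N+W^{-1}\ln^2N .\tag{14}$$

For $s\ge W$, this follows from Lemma 4.

For $s<W$, choose a fixed neighborhood $U$ of the hinges with $\Pi1_U\Pi\ge\frac12\Pi$. By Eq. (13) and the Hellmann–Feynman formula, switching off the disorder in $U$ moves each relevant $E_l$ by at most $CW/N\le\eta$. The shifted levels do not depend on the disorder in $U$, and at most $C\nu W$ of them lie in $[-3W,3W]$.

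On the other hand, $\sum_{r\in U}\partial h/\partial\omega_r\ge\frac12$. Wegner's argument [17] then bounds the expected number of $e_j$ in an interval $I$ by $C|I|$, conditionally on the disorder outside $U$. Each shifted level therefore contributes at most $Cs/W$, which proves Eq. (14).

By interlacing, $H$ has at most $n_h$ more eigenvalues than $H^\perp$ in any interval. Let $\Delta$ be the distance from an eigenvalue of $H$ to the set $\{We_j\}$. For $\Delta\ge CW^2$, Eq. (8) gives $w\le C\eta^2/\Delta^2$. Summing with Eq. (14), for $s\ge C(\eta+W^2)$ we find

$$\mathbb E\sum_{\Delta>s}w\le C\left(\frac{\nu\eta^2}{s}+\frac{\eta^2}{s^2}+W^2\right).\tag{15}$$

The last term accounts for $|E|>\varepsilon_0$.

*Proof of (a).* Take $s=\Lambda(\eta+W^2)$ with $\Lambda$ a large constant. Since $\nu\eta^2\le C(\eta+W^2)$, the right side of Eq. (15) is $O(1/\Lambda+W^2)$. By Eq. (14), the expected number of eigenstates with $\Delta\le s$ is at most $C\Lambda(1+W^2N)$.

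The total hinge weight is $n_h$. By Markov's inequality, with probability $1-\epsilon$, at least half of it lies on at most $C_\epsilon(1+W^2N)$ eigenstates. ∎

*Proof of (c).* Now $\nu\eta\to0$ and $W^2\ll\eta$. Take $s=\sqrt{\eta/\nu}$, so that $\eta\ll s\ll1/\nu$. By Eq. (14), with probability tending to one,

$$\mathcal N(s)=0,\qquad \Sigma:=\sum_{j}\sum_{|E_l|\le\varepsilon_0}\frac{\eta^2}{(E_l-We_j)^2}=o(1).$$

By Eq. (15), the eigenstates with $\Delta>s/2$ have total weight $o(1)$.

For any other eigenstate, choose $j$ with $|E-We_j|\le s/2$. Then $|E_l-E|\ge|E_l-We_j|/2$. We have $u=-(H^\perp-E)^{-1}(1-\Pi)H\varphi$, so Eq. (13) gives

$$1-w=\|u\|^2\le C(\Sigma+W^2)=o(1).$$

These states each have weight $1-o(1)$ and together have weight $n_h-o(1)$. There are therefore exactly $n_h$ of them. ∎

## V. SUMMARY AND DISCUSSION

We have shown that $W^2N$ controls the hinge states of a weakly disordered HOWSM slab. They survive as eigenstates when this parameter is small. In sufficiently thick slabs, their largest weight falls as $1/(W^2N)$ when it is large. In the $(m,W)$ plane, the boundary of the region with hinge eigenstates thus lies at $W_c\asymp N^{-1/2}$ and collapses onto the clean axis as the sample widens.

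The conclusion does not depend on how the hinge weight is measured. By Eq. (7), the probability within any fixed distance of the hinges is at most $C(w+1/N)$. It also has a dynamical form: a particle prepared in a hinge mode has a long-time average hinge population of at most $w_{\max}+CW^2$.

Local spectroscopy can still detect the hinge modes. By Eq. (15), their spectral weight stays concentrated within $O(W^2+W/\sqrt N)$ of the first-order levels $We_j$. For $W^2N\gg1$, however, each peak is shared among many eigenstates.

The result has three limitations.

1. The thickness is fixed while $N$ grows, and the constants depend on it. We have not treated the cubic limit $N_z\sim N$, where gapless bulk states also take part.
2. Parts (a) and (c) hold for every admissible thickness, but our proof of the Proposition needs about $10^3$ distinct Chern slices. We have not optimized this number. For thinner slabs, including $N_z=4$ in Ref. [5], part (b) holds provided that $\delta>0$ for at least one realization.
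3. The theorem concerns weak disorder and does not locate the bulk metal–insulator boundaries of Ref. [5].

## References

[1] H.-X. Wang, Z.-K. Lin, B. Jiang, G.-Y. Guo, and J.-H. Jiang, Phys. Rev. Lett. **125**, 146401 (2020).

[2] S. A. A. Ghorashi, T. Li, and T. L. Hughes, Phys. Rev. Lett. **125**, 266804 (2020).

[3] Z. Pu *et al.*, Phys. Rev. Lett. **130**, 116103 (2023).

[4] A. L. Szabó and B. Roy, arXiv:2002.09475.

[5] Z.-Q. Zhang, B.-L. Wu, C.-Z. Chen, and H. Jiang, arXiv:2102.03534.

[6] S. Simon, M. Geier, and P. W. Brouwer, arXiv:2109.02664, Sec. V.

[7] P. W. Brouwer, M. S. Foster, J. H. Pixley, L. Radzihovsky, B. Roy, and J. H. Wilson, arXiv:2612.27341, Sec. VI B.

[8] S. Agmon, I. Herbst, and E. Skibsted, Commun. Math. Phys. **122**, 411 (1989).

[9] W. A. Benalcazar and A. Cerjan, Phys. Rev. B **101**, 161116(R) (2020).

[10] V. Jakšić and Y. Last, Invent. Math. **141**, 561 (2000).

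[11] A. Bols and A. H. Werner, arXiv:2101.08603; A. Drouot, J. Shapiro, and X. Zhu, arXiv:2410.02157; S. Becker and M. Yang, arXiv:2609.25000.

[12] M. Bixon and J. Jortner, J. Chem. Phys. **48**, 715 (1968).

[13] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).

[14] R. G. Douglas and R. Howe, Trans. Amer. Math. Soc. **158**, 203 (1971); for matrix symbols, see S. Hayashi, arXiv:2203.09117.

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] J. Langbehn, Y. Peng, L. Trifunovic, F. von Oppen, and P. W. Brouwer, arXiv:1708.03640.

[17] F. Wegner, Z. Phys. B **44**, 9 (1981).
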